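\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Bip}{\mathfrak{Bip}}
\newcommand{\Mon}{\mathfrak{Mon}}
\newcommand{\Groups}{\mathfrak{Groups}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\Neg}{\mathit{Neg}}
\newcommand{\struc}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

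\begin{document}

\title{\bf The Natural Generic Collapse for Infinite Databases over Structures of Finite VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldwin and Benedikt showed that, over an ordered structure of finite VC-dimension, every order-generic first-order query on \emph{finite} databases can be expressed with the ordering alone. We extend this theorem to all \emph{$\NN$-embeddable} databases, and hence to all databases when the universe is $\NN$. This answers a question of Schweikardt, who proved such a collapse for monadic predicates and for certain structures with addition. Our theorem covers the real exponential field, all other o-minimal structures, and all ordered abelian groups.

For \emph{$\ZZ$-embeddable} databases we determine exactly which structures of finite VC-dimension have the collapse. It fails over $\struc{\ZZ,<,+}$ and over $\struc{\RR,<,+}$, which answers two further questions of Schweikardt.
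\end{abstract}

{\small\noindent\textbf{Keywords:} database theory, order-generic queries, NIP, indiscernible sequences, Ehrenfeucht--Fra\"\i ss\'e games}

{\small\tableofcontents}

\section{Introduction}

The entries of a database often come from an infinite ordered structure, such as the ordered field of real numbers. A first-order query may then use the relations of this \emph{context structure} and quantify over all its elements. Suppose that the answer to the query is nevertheless unaffected by order-preserving changes of the entries. Can the query be written with the ordering alone, and with quantifiers ranging only over the entries? If this is always possible, one says that the \emph{natural generic collapse} holds.

For finite databases the collapse was proved over o-minimal structures in \cite{BDLW}, over structures with the Isolation Property in \cite{BST}, and finally over all structures of finite VC-dimension by Baldwin and Benedikt \cite{BB}. For arbitrary infinite databases it fails, already over $\struc{\QQ,<,+}$ \cite{BST}. Between these extremes lie the $\NN$-embeddable databases, whose entries form a finite set or an unbounded increasing sequence. Continuing \cite{LS}, Schweikardt \cite{Sch} proved the collapse on this class for two families of context structures: those with monadic predicates, and certain ones with addition. Each family required its own explicit game strategy. She asked whether the same is true over the real field, over all o-minimal structures, or over all structures of finite VC-dimension. She also asked about $\ZZ$-embeddable databases, which may be unbounded in both directions \cite[Section~9]{Sch}.

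The present paper answers these questions. The collapse on $\NN$-embeddable databases holds over \emph{every} context structure of finite VC-dimension. On $\ZZ$-embeddable databases it holds precisely when the two ends of the structure are independent, in a sense defined below. Addition makes them dependent, so the collapse fails over $\struc{\ZZ,<,+}$.

The difficulty with infinite databases is the following. A statement about a finite database is preserved in elementary extensions, so one may work in a saturated model, where every consistent set of conditions on an element has a solution. An infinite database has to be studied in the given structure, and there infinitely many conditions may be consistent without having a solution. We overcome this by placing the database on every $D$-th point of a homogeneous sequence. An element can change its behaviour along the sequence only a bounded number of times. By using up all spare changes at the unoccupied points, we replace infinitely many conditions by boundedly many, some of which concern the behaviour of the element at infinity.

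Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:results} states the known and the new collapse results. Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:restrict} we eliminate quantification over the context structure. Sections~\ref{sec:N} and~\ref{sec:Z} treat $\NN$-embeddable and $\ZZ$-embeddable databases, respectively. Section~\ref{sec:conclusion} lists open questions.

\section{Basic Notation}\label{sec:notation}

We write $\NN=\{0,1,2,\dots\}$. Its order type is $\omega$, and the reverse order type is $\omega^*$. Two tuples $\vec u,\vec v$ from linear orderings have the same \emph{order type} if $u_l<u_m\Leftrightarrow v_l<v_m$ for all $l,m$. Operations such as $+$ are treated as relations.

We write $\mathfrak A\approx_r\mathfrak B$ if the duplicator wins the $r$-round Ehrenfeucht--Fra\"\i ss\'e game on $\mathfrak A$ and $\mathfrak B$. Empty structures are allowed. We use three standard facts for finite signatures (see, e.g., \cite{Lib}).
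\begin{enumerate}[(EF1)]
\item $\mathfrak A\approx_r\mathfrak B$ holds iff the two structures agree on all sentences of quantifier depth at most $r$. The relation $\approx_r$ has finitely many classes, each defined by a sentence.
\item $\approx_r$ is preserved by ordered sums, in which no relation except $<$ connects different summands.
\item If $w$ is a finite word and $m,m'\geq 2^r$, then $w^m\approx_r w^{m'}$.
\end{enumerate}

\section{Collapse Results for Infinite Databases}\label{sec:results}

This section recalls the definitions of \cite{Sch}, reviews earlier work, and states our results.

\subsection{Databases and Generic Queries}

A \emph{context structure} $\M=\struc{\UU,<,\Bip}$ is an infinite linear ordering with a set $\Bip$ of built-in relations. A \emph{database} $\A$ interprets a finite signature $\tau$ of relation and constant symbols in $\UU$. Its \emph{active domain} $\adom(\A)$ is the set of elements occurring in these interpretations, and we put $\act(\A):=\struc{\adom(\A),<,\tau^\A}$. An \emph{$\M$-formula} is a formula of $\FO(<,\Bip)$. A \emph{query} is a sentence $\varphi$ of $\FO(<,\Bip,\tau)$; it is evaluated in the expansion $(\M,\A)$.

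\begin{definition}[Finite VC-Dimension]
$\M$ has \emph{finite VC-dimension}, or is \emph{NIP}, if for every $\M$-formula $\lambda(\vec x;\vec y)$ there is a number $d$ such that no $d+1$ tuples are shattered by $\lambda$. Here $\vec b_0,\dots,\vec b_d$ are \emph{shattered} if the statements $\lambda(\vec a;\vec b_0),\dots,\lambda(\vec a;\vec b_d)$ take all $2^{d+1}$ combinations of truth values as $\vec a$ varies.
\end{definition}

Examples are o-minimal structures and linear orderings with monadic predicates (see \cite{Sim}), ordered abelian groups \cite{GS}, and expansions of $\struc{\ZZ,<,+}$ by a congruence-periodic sparse predicate \cite{Tong}.

Two databases are \emph{$<$-isomorphic} if some isomorphism $\act(\A)\to\act(\B)$ extends to an order isomorphism between the closures of the active domains in the Dedekind completion of $\UU$, and this extension respects membership in $\UU$. A query is \emph{$<$-generic on $\A$} if it has the same truth value on all databases that are $<$-isomorphic to $\A$.

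\begin{definition}[$\NN$-embeddable, $\ZZ$-embeddable]
A database is \emph{$\NN$-embeddable} if its active domain is finite, or has order type $\omega$ and no upper bound in $\UU$. It is \emph{$\ZZ$-embeddable} if it is $\NN$-embeddable, or its active domain has order type $\omega^*$ and no lower bound, or its active domain has the order type of $\ZZ$ and neither an upper nor a lower bound.
\end{definition}

Both classes are closed under $<$-isomorphy. Within them, $\A$ and $\B$ are $<$-isomorphic iff $\act(\A)\cong\act(\B)$.

\begin{definition}[Collapse]
$\M$ has the \emph{(natural generic) collapse} on a class $\mathcal C$ of databases if for every signature $\tau$ and every query $\varphi$ there is an $\FO(<,\tau)$-sentence $\psi$ such that
\begin{equation}\label{eq:collapse}
(\M,\A)\models\varphi\quad\Longleftrightarrow\quad\act(\A)\models\psi
\end{equation}
for every $\A\in\mathcal C$ on which $\varphi$ is $<$-generic.
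\end{definition}

\subsection{Earlier Work}

Every NIP context structure has the collapse on finite databases \cite{BB}. For recent work on the finite case see \cite{BH}. The strongest results on infinite databases that we know of are those of \cite[Corollary~9.1]{Sch}. They give the collapse
\begin{itemize}
\item on $\ZZ$-embeddable databases over $\struc{\UU,<,\Mon}$, where $\Mon$ consists of all subsets of $\UU$;
\item on $\NN$-embeddable databases over $\struc{\RR,<,+,\Mon_Q,\Groups}$, and over the corresponding structures on $\NN$ and $\ZZ$.
\end{itemize}
Here $Q\subseteq\NN$ is a suitable infinite sparse set, $\Mon_Q$ consists of all subsets of $Q$, and $\Groups$ consists of all additive subgroups of $\RR$ that contain $1$.

Expansions of a structure by a sequence have also been studied in model theory. Baldwin and Benedikt \cite{BB} and Chernikov and Simon \cite{CS1,CS2} obtain strong results for \emph{small} indiscernible sequences in NIP structures; smallness means that the types over the sequence are realized. An unbounded sequence is never small, and naming an indiscernible sequence that is not small can destroy NIP \cite[Section~4]{CS2}. In the o-minimal case, Friedman and Miller \cite{FM} showed that an expansion of $\struc{\RR,<,+}$ becomes d-minimal when all relations on a sufficiently fast sequence are added.

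\subsection{The New Collapse Results}

Following the terminology of \cite{BL} for finite databases, we say that $\M$ has the \emph{Ramsey property on} $X\subseteq\UU$ if for every query $\varphi$ there are an infinite set $Y\subseteq X$ and an $\FO(<,\tau)$-sentence $\psi$ such that \eqref{eq:collapse} holds for \emph{all} databases, finite or infinite, with $\adom(\A)\subseteq Y$. Genericity is not assumed here.

\begin{theorem}[Collapse on $\NN$-embeddable databases]\label{thm:N}
Let $\M$ be a context structure of finite VC-dimension.
\begin{enumerate}[(a)]
\item $\M$ has the Ramsey property on every set of order type $\omega$ or $\omega^*$.
\item $\M$ has the collapse on $\NN$-embeddable databases.
\end{enumerate}
\end{theorem}

To state the second theorem we need one more notion.

\begin{definition}[Homogeneous Sequence]
Let $I$ be $\NN$ or $\ZZ$. A \emph{sequence} is a strictly increasing family $P=(p_i)_{i\in I}$ in $\UU$. For $\vec u\in I^n$ put $p_{\vec u}:=(p_{u_1},\dots,p_{u_n})$. Let $\Delta$ be a finite set of $\M$-formulas. We call $P$ \emph{$\Delta$-homogeneous} if, for each $\delta\in\Delta$, the truth value of $\delta(p_{\vec u})$ depends only on the order type of $\vec u$ and on which entries of $\vec u$ are negative. We call $P$ \emph{spanning} if $I=\ZZ$ and $P$ has neither an upper nor a lower bound.
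\end{definition}

For $I=\NN$ homogeneous sequences exist by Ramsey's theorem. For $I=\ZZ$ homogeneity says that the two halves of $P$ are mutually indiscernible, and for spanning sequences this is a real restriction.

\begin{theorem}[Collapse on $\ZZ$-embeddable databases]\label{thm:Z}
Let $\M$ be a context structure of finite VC-dimension that contains a spanning sequence. The following are equivalent.
\begin{enumerate}[(a)]
\item $\M$ has the collapse on $\ZZ$-embeddable databases.
\item For every finite $\Delta$ there is a $\Delta$-homogeneous spanning sequence.
\end{enumerate}
\end{theorem}

If there is no spanning sequence at all, then (a) follows by applying Theorem~\ref{thm:N} to $<$ and to its reverse.

\section{Breaks and External Predicates}\label{sec:tools}

In this section and the next, $\M$ is NIP and $I\in\{\NN,\ZZ\}$ is fixed. We put two known tools into a form that is uniform in the sequence: the shrinking of indiscernibles (see \cite{BB,Sim}) and Shelah's theorem on externally definable sets \cite{She}.

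A statement holds \emph{for all sufficiently homogeneous $P$} if there is a finite $\Delta$ such that it holds for all $\Delta$-homogeneous $P$. A \emph{subsequence} of $P$ is a sequence $(p_{f(i)})_{i\in I}$, where $f:I\to I$ is strictly increasing and $f(i)<0$ iff $i<0$. Subsequences inherit homogeneity. For odd $d\geq1$ we define the subsequence
\[
P[d]\ :=\ \big(p_{di+(d-1)/2}\big)_{i\in I}.
\]
Note that $P[1]=P$ and $P[d][e]=P[de]$. We identify a sequence with its set of elements where convenient.

\subsection{Breaks}

\begin{definition}[Break, Block, Similar]
Let $\chi$ be a colouring of $I^n$. An index $i$ is a \emph{break} of $\chi$ if there is a tuple that contains $i$ but not $i+1$, and whose colour changes when all occurrences of $i$ are replaced by $i+1$. Such a tuple is a \emph{witness} for $i$. Cutting $I$ between $i$ and $i+1$ for each break $i$ divides $I$ into \emph{blocks}. Two tuples $\vec u,\vec v$ are \emph{$\chi$-similar} if they have the same order type and $i<u_l\Leftrightarrow i<v_l$ for all breaks $i$ and all $l$.
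\end{definition}

\begin{lemma}\label{lem:similar}
$\chi$-similar tuples have the same colour.
\end{lemma}

\begin{proof}
The coordinatewise minimum $\vec w$ of similar tuples $\vec u,\vec v$ is similar to both, so it suffices to compare $\vec u$ with $\vec w$. If $\vec u\neq\vec w$, take the least entry $u_l$ with $u_l>w_l$. Then $u_l-1$ does not occur in $\vec u$ and is not a break. Replacing all occurrences of $u_l$ by $u_l-1$ thus preserves the colour and the similarity class. Repeating this step leads to $\vec w$.
\end{proof}

\begin{lemma}[Few Breaks]\label{lem:breaks}
For every $\M$-formula $\lambda(\vec x;y_1,\dots,y_n)$ there is a number $b$ such that, for all sufficiently homogeneous $P$ and all $\vec a$, colouring $\vec u$ with the truth value of $\lambda(\vec a;p_{\vec u})$ produces at most $b$ breaks.
\end{lemma}

\begin{proof}
Suppose that $\lambda$ shatters no $d+1$ tuples. Write $\lambda^1:=\lambda$ and $\lambda^0:=\neg\lambda$, and let $P$ be homogeneous for the formulas
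\[
\delta_\varepsilon(\vec y_0,\dots,\vec y_d)\ :=\ \exists\vec x\ \bigwedge_{t\leq d}\lambda^{\varepsilon_t}(\vec x;\vec y_t),\qquad\varepsilon\in\{0,1\}^{d+1}.
\]
We show that $b:=(4n+5)d+1$ works. Otherwise take $(4n+5)d+1$ breaks different from $-1$, and fix a witness for each. For such a break $i$, let $V_i$ consist of $i+1$ and the entries of the witness. Join distinct breaks $i,i'$ by an edge if $V_i$ meets $\{i',i'+1\}$ or $V_{i'}$ meets $\{i,i+1\}$. Each set $V_i$ is responsible for at most $2(n+1)$ edges. Hence every nonempty subgraph has a vertex of degree at most $4n+4$, and the graph is $(4n+5)$-colourable. So there are pairwise non-adjacent breaks $i_0,\dots,i_d$. Let $\vec u_0,\dots,\vec u_d$ be their witnesses.

Given $\varepsilon$, either leave $\vec u_t$ unchanged or replace $i_t$ in it by $i_t+1$, so that the result $\vec u'_t$ satisfies $\lambda^{\varepsilon_t}(\vec a;p_{\vec u'_t})$. The index $i_t$ occurs only in $\vec u_t$, the index $i_t+1$ occurs in none of the witnesses, and $i_t\neq-1$. Thus $(\vec u'_0,\dots,\vec u'_d)$ has the same order type and the same negative places as $(\vec u_0,\dots,\vec u_d)$. By homogeneity, $\delta_\varepsilon(p_{\vec u_0},\dots,p_{\vec u_d})$ holds. As $\varepsilon$ was arbitrary, $d+1$ tuples are shattered, a contradiction.
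\end{proof}

We shall need to speak about the behaviour of a colouring at infinity. Given $n$, let $J$ consist of a chain of $n$ \emph{ideal indices} above $I$ and, if $I=\ZZ$, another chain of $n$ ideal indices below $I$. If $\chi$ has finitely many breaks, then every tuple in $(I\cup J)^n$ is $\chi$-similar to a tuple in $I^n$. We extend $\chi$ to $(I\cup J)^n$ by giving similar tuples the same colour.

\subsection{External Predicates}

Behaviour at infinity need not be definable in $\M$. It is captured by the following notion.

\begin{definition}[Template, External Predicate]
An $\M$-formula $\lambda(\vec x;\vec w)$ is a \emph{template} for $R\subseteq\UU^m$ if for every finite $Z\subseteq\UU^m$ there is a tuple $\vec e$ from $\UU$ such that $R(\vec x)$ and $\lambda(\vec x;\vec e)$ agree on $Z$.

An \emph{external predicate} $\theta$ assigns a relation $\theta^P\subseteq\UU^m$ to every sufficiently homogeneous $P$, in such a way that all $\theta^P$ have a common template and $\theta^{P'}=\theta^P$ for every subsequence $P'$ of $P$. We omit the superscript $P$.
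\end{definition}

The only deep result that we use is the existence of uniform honest definitions.

\begin{fact}[Chernikov, Simon {\cite[Theorem~11]{CS2}}]\label{fact:honest}
For every formula $\lambda(\vec x;\vec w)$ of an NIP theory there is a formula $\mu(\vec x;\vec t\,)$ with the following property. Let $A$ be a subset of a model with $|A|\geq2$, let $A_0\subseteq A$ be finite, and let $\vec e$ be a tuple in that model. Then there is a tuple $\vec c$ from $A$ such that $\mu(\vec x;\vec c)$ is equivalent to $\lambda(\vec x;\vec e)$ on tuples from $A_0$, and implies $\lambda(\vec x;\vec e)$ on tuples from $A$.
\end{fact}

\begin{lemma}[Properties of External Predicates]\label{lem:external}\mbox{}
\begin{enumerate}[(a)]
\item Every $\M$-formula is an external predicate. External predicates are closed under Boolean operations, under permuting, identifying and adding variables, and under quantification over $\UU$.
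\item For every finite list $\Theta$ of external predicates $\theta(\vec x;y_1,\dots,y_n)$ there is a number $b$ such that, for all sufficiently homogeneous $P$ and all $\vec a$, the colouring $\vec u\mapsto\big(\theta(\vec a;p_{\vec u})\big)_{\theta\in\Theta}$ has at most $b$ breaks.
\item Let $\theta(\vec x;\vec y,\vec y\,')$ be an external predicate, and let $\vec\jmath$ be a tuple of ideal indices of the length of $\vec y\,'$. There is an external predicate $\theta'(\vec x;\vec y)$ such that $\theta'(\vec a;p_{\vec u})$ is the colour of $(\vec u,\vec\jmath)$ in the extended colouring given by $\theta$ and $\vec a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Except for quantification, one applies the same operation to the templates, keeping their parameter variables disjoint. Now let $R(x,\vec z)$ have template $\lambda$. By compactness, $R$ is the restriction to $\UU$ of $\lambda(x,\vec z;\vec e)$, for some $\vec e$ in an elementary extension of $\M$. Take $\mu$ from Fact~\ref{fact:honest}. Given finitely many values of $\vec z$, choose a witness for $\exists x\,R(x,\vec z)$ for each value that has one. Apply the fact with $A=\UU$ and with $A_0$ containing all elements involved. Then $\exists x\,\mu(x,\vec z;\vec c)$ agrees with $\exists x\,R(x,\vec z)$ on the given values. So $\exists x\,\mu$, which depends only on $\lambda$, is a template for $\exists x\,R$.

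(b) A break for $\Theta$ is a break for one of its members $\theta$. Finitely many breaks for $\theta$ are witnessed on a finite set of tuples, on which $\theta$ agrees with an instance of its template $\lambda(\vec x,\vec y;\vec w)$. Apply Lemma~\ref{lem:breaks} to $\lambda$, with $\vec x,\vec w$ as parameters.

(c) Apply (b) with both $\vec x$ and $\vec y$ as parameters. For fixed values of $\vec x,\vec y$ in $\UU$, Lemma~\ref{lem:similar} shows that $\theta(\vec x;\vec y,p_{\vec v})$ has the same truth value for all $\vec v$ that have the order type of $\vec\jmath$ and whose entries lie far enough out in the directions given by $\vec\jmath$. Let $\theta'(\vec x;\vec y)$ be this truth value. It does not change when we pass to a subsequence. On finitely many arguments a single $\vec v$ can be used. So the template of $\theta$, with $\vec y\,'$ moved to the parameters, is a template for $\theta'$.
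\end{proof}

\section{How to Restrict the Quantifiers}\label{sec:restrict}

The aim of this section is the following proposition, from which all our positive results are derived. We write $\Neg$ for the set of those elements of a sequence that have a negative index.

\begin{proposition}[Reduction to the $<$-Game]\label{prop:game}
For every query $\varphi$ there is a finite $\Delta$ with the following property. For every $\Delta$-homogeneous sequence $P$ there are a subsequence $P^*$ and a number $r$ such that any two databases with active domains in $P^*$ and with
\[
\struc{\act(\A),\Neg}\ \approx_r\ \struc{\act(\B),\Neg}
\]
agree on $\varphi$.
\end{proposition}

Replacing constants by singleton relations, we assume in this section that $\tau$ is relational.

\subsection{The Isolation Lemma}

The main step says that the behaviour of any element on the whole of $P[D]$ can be enforced by a single condition with boundedly many parameters from $P$. The use of isolation in collapse proofs goes back to \cite{BST}, and maximizing a number of alternations is a familiar device in NIP theories \cite{Sim}. See \cite{BKS} for a related notion of isolation, in which the parameters may vary with the finite set of conditions to be enforced.

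\begin{lemma}[Isolation Lemma]\label{lem:isolation}
Let $\Theta$ be a finite list of external predicates $\theta(x,\vec z;y_1,\dots,y_n)$. There are an odd number $D$ and a finite list $\Gamma$ of external predicates $\gamma(x,\vec z;\vec v)$ such that the following holds for all sufficiently homogeneous $P$. For all $a_0$ and $\vec c$ in $\UU$ there are $\gamma\in\Gamma$ and a tuple $\vec q$ from $P$ such that
\begin{enumerate}[(1)]
\item some $a'\in\UU$ satisfies $\gamma(a',\vec c;\vec q)$, and
\item every such $a'$ satisfies $\theta(a',\vec c;\vec y)\Leftrightarrow\theta(a_0,\vec c;\vec y)$ for all $\theta\in\Theta$ and all $\vec y\in P[D]^n$.
\end{enumerate}
\end{lemma}

The idea is as follows. Among the elements that imitate $a_0$ on a finite set and at infinity, take one with as many breaks as possible. Then move its breaks so that its deviations from $a_0$ fall between the points of $P[D]$. An element with the moved breaks can have no others, so it imitates $a_0$ on all of $P[D]$. The parameters $\vec c$ limit the ways in which breaks can be moved, and these limits depend on the finite set. Step~2 resolves this circularity.

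\begin{proof}
We may assume $n\geq2$.

\step{Step 1: Choice of $D$ and $\Gamma$.}
Let $b$ be the bound of Lemma~\ref{lem:external}(b) for $\Theta$, and put
\[
K:=(b+1)(2n+1),\qquad D:=2K+1.
\]
A \emph{cell} is a set $\{Di,\dots,Di+D-1\}$ with $i\in I$, and its \emph{centre} is $Di+K$. The centres are the indices of the elements of $P[D]$.

Given $P$, $\vec c$ and $a\in\UU$, let $\chi_a$ be the colouring $\vec u\mapsto(\theta(a,\vec c;p_{\vec u}))_{\theta\in\Theta}$, extended to $(I\cup J)^n$. For $\vec f\in I^s$, the \emph{table of $a$ on $\vec f$} assigns to each $n$-tuple over $\{1,\dots,s\}\cup J$ the $\chi_a$-colour of the tuple obtained by replacing each $l\in\{1,\dots,s\}$ with $f_l$. There are finitely many conceivable tables $T$ of length $s$. By Lemma~\ref{lem:external}(a) and (c), each has an external predicate $\gamma_T$ such that
\[
\gamma_T(a,\vec c;p_{\vec f})\quad\Longleftrightarrow\quad\text{the table of $a$ on $\vec f$ is $T$.}
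\]
Put $s_0:=(b+1)D$. Given $s_j$, consider the list of all predicates $\exists x\,\gamma_T(x,\vec z;\vec v,\vec w)$ with $|\vec v|=s_j$ and $|\vec w|=K$. Let $b_j$ be the bound of Lemma~\ref{lem:external}(b) for this list, with $\vec z,\vec v$ as parameters, and put $s_{j+1}:=3(s_j+b_jD)$. Let $\Gamma$ consist of all $\gamma_T$ where $T$ has length $s_j+K$ for some $j\leq b$.

Now fix $P$, homogeneous enough for these finitely many uses of Lemma~\ref{lem:external}, and fix $\vec c$ and $a_0$.

\step{Step 2: An element with the maximal number of breaks.}
We define finite unions of cells $F_0\subseteq E_0\subseteq F_1\subseteq\dots\subseteq E_b\subseteq F_{b+1}$ with $|F_j|\leq s_j$. Let $F_0$ be the union of the cells that contain $0$ or a break of $\chi_{a_0}$. Given $F_j$, list it, with repetitions, as a tuple $\vec f_j$ of length $s_j$. Colour each $\vec w\in I^K$ with
\[
\zeta_j(\vec w)\ :=\ \{\text{the table of $a$ on $(\vec f_j,\vec w)$}\ :\ a\in\UU\}.
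\]
This colouring has at most $b_j$ breaks. Let $E_j$ be $F_j$ together with the cells containing these breaks. Let $F_{j+1}$ be $E_j$ together with all cells adjacent to it. For $j\leq b+1$ put
\[
X_j\ :=\ \{a\in\UU\ :\ \chi_a\text{ and }\chi_{a_0}\text{ agree on }(F_j\cup J)^n\},
\]
and let $m_j$ be the largest number of breaks of $\chi_a$ for $a\in X_j$. The sets $X_j$ decrease and contain $a_0$, so $b\geq m_0\geq\dots\geq m_{b+1}\geq0$. Fix $j\leq b$ with $m_j=m_{j+1}$, and fix $a\in X_{j+1}$ such that $\chi_a$ has $m_j$ breaks. Write $E:=E_j$.

Choose a set $W\subseteq I$ as follows. For each break $i$ of $\chi_a$, include $i+1$ and the entries of a witness for $i$. From each block of $\chi_a$ include $n$ indices, or the whole block if it is smaller. Then $1\leq|W|\leq b(n+1)+(b+1)n\leq K$, and
\begin{equation}\label{eq:W}
\text{every tuple in $(I\cup J)^n$ is $\chi_a$-similar to a tuple in $W^n$.}
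\end{equation}

\step{Step 3: Moving the breaks.}
A \emph{gap} is a maximal interval of $I\setminus E$. Each gap is a union of cells and is bounded on at least one side. For each gap $G$ we choose $n$ \emph{anchors} in $F_{j+1}\cup J$ and an index $h_G$ with $h_G,h_G+1\in G$.
\begin{itemize}
\item If $G$ is finite, its last cell lies in $F_{j+1}$. Since $D>(b+1)n$, this cell contains $n$ consecutive indices from one block of $\chi_a$. These are the anchors, and $h_G$ is the least of them.
\item If $G$ is unbounded above, the anchors are the ideal indices above $I$, and $h_G$ is chosen above $W$.
\item If $G$ is unbounded below, the anchors are the ideal indices below $I$, and $h_G$ is chosen below $W$.
\end{itemize}
In each case $h_G$ is not a break of $\chi_a$, and
\begin{equation}\label{eq:anchor}
i<v\ \Longleftrightarrow\ i\leq h_G\qquad\text{for all breaks $i$ of $\chi_a$ and all anchors $v$ of $G$.}
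\end{equation}
Define $g:W\to I$ to be the identity on $W\cap E$. In each gap $G$, let $g$ map the elements of $W\cap G$ that are $\leq h_G$, in order, onto the first positions of $G$, and those that are $>h_G$, in order, onto the last positions of $G$. For an infinite gap this uses only the end that exists. We have:
\begin{enumerate}[(g1)]
\item $g$ is strictly increasing, fixes $W\cap E$, and keeps every other element of $W$ in its gap.
\item If $i\in W\cap G$ and $u$ is a centre in $G$, then $g(i)<u$ iff $i\leq h_G$.
\item $g(i+1)=g(i)+1$ for every break $i$ of $\chi_a$.
\end{enumerate}
Properties (g1) and (g2) hold because $|W|\leq K$ and a cell has $K$ positions on each side of its centre. For (g3), if $i$ and $i+1$ lie in one gap $G$, then they are moved to the same end, since $i\neq h_G$. Otherwise each of them is in $E$ or is an end point of a gap, and all such elements of $W$ are fixed by $g$.

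\step{Step 4: The isolating condition.}
List $W$, with repetitions, as a tuple $\vec w$ of length $K$. Let $T$ be the table of $a$ on $(\vec f_j,\vec w)$, and put
\[
\gamma:=\gamma_T,\qquad \vec q:=p_{(\vec f_j,\,g(\vec w))}.
\]
All breaks of $\zeta_j$ lie in $E$. By (g1), the tuples $\vec w$ and $g(\vec w)$ are therefore $\zeta_j$-similar. Hence $T\in\zeta_j(g(\vec w))$, which proves (1).

Let $a'$ be any element with $\gamma(a',\vec c;\vec q)$. Comparing tables, we see that $a'\in X_j$ and
\begin{equation}\label{eq:transfer}
\chi_{a'}(g(\vec t\,))=\chi_a(\vec t\,)\qquad\text{for all }\vec t\in W^n.
\end{equation}
Let $i$ be a break of $\chi_a$. By (g3) and \eqref{eq:transfer}, $g$ maps the chosen witness for $i$ to a witness showing that $g(i)$ is a break of $\chi_{a'}$. This gives $m_j$ breaks, the largest number possible in $X_j$. Consequently,
\begin{equation}\label{eq:exact}
\text{the breaks of $\chi_{a'}$ are exactly the $g(i)$, where $i$ is a break of $\chi_a$.}
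\end{equation}

\step{Step 5: Verification of (2).}
Let $\vec u$ be an $n$-tuple of centres. We have to show $\chi_{a'}(\vec u)=\chi_{a_0}(\vec u)$. Form $\vec v$ from $\vec u$ by keeping the entries in $E$ and replacing the entries in each gap by anchors of that gap, preserving the order type. All breaks of $\chi_{a_0}$ lie in $E$, so $\vec u$ and $\vec v$ are $\chi_{a_0}$-similar. Since $\vec v\in(F_{j+1}\cup J)^n$ and $a\in X_{j+1}$, we obtain
\[
\chi_{a_0}(\vec u)=\chi_{a_0}(\vec v)=\chi_a(\vec v).
\]
Next, for every break $i$ of $\chi_a$ and every $l$,
\[
i<v_l\quad\Longleftrightarrow\quad g(i)<u_l.
\]
If $i$ and $u_l$ lie in the same gap, this follows from \eqref{eq:anchor} and (g2). Otherwise both sides are equivalent to $i<u_l$.

By \eqref{eq:W}, choose $\vec t\in W^n$ that is $\chi_a$-similar to $\vec v$. Then $g(\vec t\,)$ has the order type of $\vec u$, and for all breaks $i$ of $\chi_a$,
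\[
g(i)<g(t_l)\ \Longleftrightarrow\ i<t_l\ \Longleftrightarrow\ i<v_l\ \Longleftrightarrow\ g(i)<u_l.
\]
By \eqref{eq:exact}, the tuples $g(\vec t\,)$ and $\vec u$ are $\chi_{a'}$-similar. Therefore
\[
\chi_{a'}(\vec u)=\chi_{a'}(g(\vec t\,))=\chi_a(\vec t\,)=\chi_a(\vec v)=\chi_{a_0}(\vec u).\qedhere
\]
\end{proof}

\subsection{The Translation of Formulas}

A \emph{restricted formula} is built from external predicates and $\tau$-atoms by Boolean connectives and quantifiers $\exists y\in P[d]$ and $\forall y\in P[d]$, with $d$ odd. We require that the $\tau$-atoms contain only bound variables.

\begin{proposition}[Restricted Quantifiers]\label{prop:restricted}
For every $\FO(<,\Bip,\tau)$-formula $\varphi(\vec z)$ there are a restricted formula $\varphi^*(\vec z)$ and an odd number $D_\varphi$ such that, for all sufficiently homogeneous $P$ and all databases with active domain in $P[D_\varphi]$, the two formulas define the same relation on $\UU$.
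\end{proposition}

\begin{proof}
We use induction on $\varphi$. Atomic $\M$-formulas are external predicates. A $\tau$-atom $S(\vec z)$ is equivalent to $\exists\vec y\in P\,(S(\vec y)\wedge\vec y=\vec z)$. Negation is immediate. For a conjunction we multiply the two numbers, using $P[de]\subseteq P[d]\cap P[e]$.

Now consider $\exists x\,\varphi(x,\vec z)$. Let $\vec y$ list the bound variables of $\varphi^*$, which we take to be different from $x,\vec z$. Let $\Theta$ list the external predicates of $\varphi^*$, viewed as predicates $\theta(x,\vec z;\vec y)$. Take $D$ and $\Gamma$ from Lemma~\ref{lem:isolation}.

Obtain $\varphi'$ from $\varphi^*$ by changing each range $P[d]$ to $P[Dd]$. We apply the induction hypothesis to the subsequence $P[D]$, for which the external predicates have the same meaning as for $P$. It shows that $\varphi$ is equivalent to $\varphi'$ on databases with active domain in $P[DD_\varphi]$. Moreover, the truth value of $\varphi'(x,\vec z)$ depends on $x$ only through the values $\theta(x,\vec z;\vec y)$ with $\theta\in\Theta$ and $\vec y$ in $P[D]$.

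For $\gamma(x,\vec z;\vec v)\in\Gamma$, with fresh variables $\vec v$, obtain $\varphi'_\gamma(\vec z,\vec v)$ from $\varphi'$ by replacing each $\theta$ with $\exists x\,(\gamma\wedge\theta)$. Define $(\exists x\,\varphi)^*$ to be
\[
\bigvee_{\gamma\in\Gamma}\exists\vec v\in P\ \Big[\ \exists x\,\gamma\ \wedge\ \forall\vec y\in P[D]\bigwedge_{\theta\in\Theta}\neg\big(\exists x\,(\gamma\wedge\theta)\wedge\exists x\,(\gamma\wedge\neg\theta)\big)\ \wedge\ \varphi'_\gamma\ \Big].
\]
By Lemma~\ref{lem:external}(a), each subformula that begins with $\exists x$ is an external predicate. So this is a restricted formula. The first two conjuncts say that $\gamma$ has solutions $x$ and that all of them give the same values to $\Theta$ on $P[D]$. In that case $\varphi'_\gamma$ holds iff these solutions satisfy $\varphi'$. Hence the formula implies $\exists x\,\varphi'$. Conversely, if $\varphi'(a_0,\vec c)$ holds, Lemma~\ref{lem:isolation} provides $\gamma$ and a value for $\vec v$ that make all three conjuncts true. We may thus take $D_{\exists x\varphi}:=DD_\varphi$.
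\end{proof}

\subsection{How to Win the Remaining Game}

\begin{proof}[Proof of Proposition~\ref{prop:game}]
Take $\varphi^*$ from Proposition~\ref{prop:restricted}. Let $D$ be an odd multiple of $D_\varphi$ and of every $d$ for which $P[d]$ occurs in $\varphi^*$. Choose $\Delta$ large enough for that proposition, and for Lemma~\ref{lem:external}(b) applied, without parameters, to the external predicates of $\varphi^*$. Let $P$ be $\Delta$-homogeneous, and identify $p_i$ with $i$.

The external predicates of $\varphi^*$ have finitely many breaks altogether. Label each $i\in I$ with its residue modulo $D$ and with the set of breaks below it. This turns $I$ into an infinite word $\mathfrak W$ over a finite alphabet. By Lemma~\ref{lem:similar}, the restrictions of the external predicates to $P$ are definable in $\mathfrak W$, and so are the ranges $P[d]$. Hence, on databases in $P[D]$, the query $\varphi$ is equivalent to a first-order sentence about $(\mathfrak W,\A)$. Let $k$ be its quantifier depth.

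The word $\mathfrak W$ has the form $uww\cdots$ if $I=\NN$, and $\cdots vvuww\cdots$ if $I=\ZZ$. We can arrange that $|v|=|w|=D$, that $u$ contains the position $0$, and that every displayed copy of $v$ or $w$ begins at a point of $P[D]$. Put $L:=2^k+1$. Let $P^*$ consist of the first positions of the copies number $L,2L,3L,\dots$ of $w$, and likewise of $v$, counting outward from $u$. Put $r:=k+2$.

Let $\A$ be a nonempty database in $P^*$, and cut $\mathfrak W$ just before each point of $\adom(\A)$. Each such point $a$ begins a segment, in which we mark $a$. This segment has one of the forms
\[
w^m,\qquad ww\cdots,\qquad v^m,\qquad v^muw^{m'},\qquad v^muww\cdots,
\]
with $m>2^k$ and $m'\geq2^k$. By (EF2) and (EF3), its $\approx_k$-class is determined by whether $a$ is negative, whether $a$ is the last point of $\adom(\A)$, and whether $a$ is its last negative point. If $\adom(\A)$ has a least point, there is also an initial segment, whose $\approx_k$-class is determined by whether that point is negative.

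Suppose that $\struc{\act(\A),\Neg}\approx_r\struc{\act(\B),\Neg}$. The duplicator plays $k$ rounds on $(\mathfrak W,\A)$ and $(\mathfrak W,\B)$ as follows. The initial segments exist on both sides or on neither, and they are $\approx_k$-equivalent. On them she follows a fixed winning strategy. If the spoiler moves in the segment of an active domain point, she plays that point in the $r$-round game and obtains an answer. As two spare rounds remain, the point and its answer agree on the three properties above, so their segments are $\approx_k$-equivalent. She replies by a fixed winning strategy for this pair of segments.

These replies preserve the ordering and the labels. They match marked points with marked points according to the $r$-round game, so they preserve the database relations too. Thus $(\mathfrak W,\A)\approx_k(\mathfrak W,\B)$, and $\A$ and $\B$ agree on $\varphi$.
\end{proof}

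\section{How to Obtain the Collapse on $\NN$-embeddable Databases}\label{sec:N}

We first prove Theorem~\ref{thm:N}. Afterwards we enlarge the context structure and the class of databases.

\subsection{The Proof of the Collapse}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
(a) Reversing $<$ if necessary, let $X$ have order type $\omega$. Given $\varphi$, take $\Delta$ from Proposition~\ref{prop:game} for $I=\NN$. By Ramsey's theorem, $X$ contains a $\Delta$-homogeneous sequence $P$. Take $P^*$ and $r$ from the proposition and put $Y:=P^*$. As $\Neg$ is empty, the truth value of $\varphi$ on a database in $Y$ depends only on the $\approx_r$-class of $\act(\A)$. Let $\psi$ be the disjunction of the sentences defining those classes on which $\varphi$ is true.

(b) If $\UU$ has a subset of order type $\omega$ without upper bound, let $X$ be such a set. Otherwise all $\NN$-embeddable databases are finite, and we let $X$ be any subset of order type $\omega$ or $\omega^*$. Take $Y$ and $\psi$ from (a). Every $\NN$-embeddable $\A$ has a $<$-isomorphic copy $\B$ with $\adom(\B)\subseteq Y$. The equivalence \eqref{eq:collapse} holds for $\B$. If $\varphi$ is $<$-generic on $\A$, it therefore holds for $\A$.
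\end{proof}

\subsection{Variations}

The predicates $\Mon_Q$ and $\Groups$ of \cite{Sch} can be added in the general setting, too.

\begin{corollary}[More Built-In Predicates]\label{cor:MonQ}
Let $\M$ be an NIP context structure with countably many relations, and let $X\subseteq\UU$ have order type $\omega$ and no upper bound. There is an infinite $Q\subseteq X$ such that the following hold.
\begin{enumerate}[(a)]
\item $(\M,\Mon_Q)$ has the collapse on $\NN$-embeddable databases.
\item If $\M=\struc{\ZZ,<,+,\Bip}$, then so does $\struc{\RR,<,+,\Bip,\Mon_Q,\Groups}$.
\end{enumerate}
\end{corollary}

\begin{proof}
As in the proof of Theorem~\ref{thm:N}(b), it suffices to establish the Ramsey property on $Q$.

(a) List, up to renaming of symbols, all sentences $\varphi_0,\varphi_1,\dots$ that use the relations of $\M$, database symbols, and further unary symbols $S_1,S_2,\dots$. We choose infinite sets $X\supseteq Y_0\supseteq Y_1\supseteq\cdots$ whose least elements $q_s$ strictly increase.

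At stage $s$ put $F:=\{q_0,\dots,q_{s-1}\}$. Naming the elements of $F$ preserves NIP. Consider the finitely many sentences obtained from $\varphi_s$ by choosing sets $F_l\subseteq F$ and replacing each $S_l(x)$ with $x\in F_l\vee S'_l(x)$. Treat the $S'_l$, and one further unary symbol $T$, as database symbols. By repeated use of Theorem~\ref{thm:N}(a), choose $Y_s$ such that each of these sentences satisfies \eqref{eq:collapse}, for some $\psi$, on all databases in $Y_s$. Finally put $Q:=\{q_0,q_1,\dots\}$.

Fix $s$, and interpret the $S_l$ by subsets of $Q$. The set $Q_s:=\{q_s,q_{s+1},\dots\}$ is contained in $Y_s$. Take $F_l:=S_l\cap F$, $S'_l:=S_l\cap Q_s$ and $T:=Q_s$. On databases in $Q_s$, the sentence $\varphi_s$ is then equivalent to a query over the context structure $\struc{Q_s,<,(S'_l)_l}$. This is an ordering with monadic predicates, hence NIP. One more application of Theorem~\ref{thm:N}(a) finishes the proof.

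(b) As in \cite[Section~6.3]{Sch}, split each real number into its integer part and its fractional part. Membership in a group that contains $1$ depends only on the fractional part. So every atomic formula is a Boolean combination of formulas about the integer parts in $(\M,\Mon_Q,\A)$ and of conditions on the fractional parts that do not involve $\A$, provided that $\adom(\A)\subseteq Q$. By induction, using disjunctive normal form at each existential quantifier, the same holds for every formula. In a sentence the conditions of the second kind have fixed truth values. Now apply the Ramsey property obtained in (a).
\end{proof}

Our set $Q$ comes from a diagonal construction. For addition alone, \cite{Sch} gives more information about $Q$, namely explicit sufficient growth and congruence conditions.

A database over $\QQ$ or $\RR$ is \emph{$\NN$-representable} if each of its relations is definable by an infinitary formula from $<$ and from constants that form a finite set or an unbounded increasing sequence. Schweikardt's lifting theorem \cite[Theorem~8.6]{Sch} states that if $<$-generic queries can be expressed in $\FO(<,\tau)$ on $\NN$-embeddable databases, then the same is true on $\NN$-representable databases. Here the quantifiers range over the whole universe. Together with Theorem~\ref{thm:N} this gives the following.

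\begin{corollary}[More Databases]
Let $\M$ be an NIP expansion of $\struc{\QQ,<}$ or $\struc{\RR,<}$, such as the real exponential field. For every query $\varphi$ there is an $\FO(<,\tau)$-sentence that is equivalent to $\varphi$ on all $\NN$-representable databases on which $\varphi$ is $<$-generic.
\end{corollary}

\section{How to Settle the $\ZZ$-embeddable Case}\label{sec:Z}

We prove the two directions of Theorem~\ref{thm:Z} and then turn to the questions of \cite{Sch} about particular structures.

\subsection{Independent Ends Give the Collapse}

\begin{proof}[Proof of Theorem~\ref{thm:Z}, (b)$\Rightarrow$(a)]
Let $\varphi$ be a query. Theorem~\ref{thm:N}, for $<$ and for its reverse, covers active domains that are finite or of order type $\omega$ or $\omega^*$. These cases are distinguished from each other, and from order type $\ZZ$, by sentences about $\act(\A)$. So it remains to treat order type $\ZZ$.

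Take $\Delta$ from Proposition~\ref{prop:game} for $I=\ZZ$. Take a $\Delta$-homogeneous spanning sequence, and the corresponding $P^*=(p^*_i)_{i\in\ZZ}$ and $r$. Then $P^*$ is spanning as well. Let $\A,\B$ be $\ZZ$-embeddable databases of order type $\ZZ$ on which $\varphi$ is $<$-generic, and suppose that $\act(\A)\approx_{r+1}\act(\B)$.

As in \cite[Section~5]{Sch}, we spend one round on choosing origins: there are $a,b$ with $\struc{\act(\A),a}\approx_r\struc{\act(\B),b}$. Map both active domains onto $P^*$ by the order isomorphisms that send $a$ and $b$ to $p^*_0$. The resulting databases are $<$-isomorphic to $\A$ and $\B$, and they satisfy the hypothesis of Proposition~\ref{prop:game}. Hence $\A$ and $\B$ agree on $\varphi$. By (EF1), a suitable $\psi$ exists.
\end{proof}

\subsection{Dependent Ends Destroy the Collapse}

In this subsection $\M$ need not be NIP. We assume that it contains a spanning sequence, but that for some finite $\Delta$ no spanning sequence is $\Delta$-homogeneous.

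\begin{lemma}\label{lem:half}
There is a finite set $\Lambda$ of $\M$-formulas $\eta(x,y;\vec z)$ such that the following holds for every spanning sequence $P$ and every $m$. There are $\eta\in\Lambda$, a tuple $\vec e$, elements $a_1,\dots,a_m$ of $P$ with negative indices, and elements $b_1,\dots,b_m$ of $P$ with positive indices, such that $\eta(a_s,b_t;\vec e)\Leftrightarrow s\leq t$.
\end{lemma}

\begin{proof}
Let $\Lambda$ consist of the formulas obtained from members of $\Delta$ by identifying variables, permuting variables, and negating. By Ramsey's theorem there is an infinite set $H$ of positive integers such that, for $\delta\in\Delta$ and tuples $\vec u$ from $H\cup-H$, the truth value of $\delta(p_{\vec u})$ depends only on the signs of the entries and the order type of their absolute values.

Split $H$ into two infinite sets $H^-$ and $H^+$. The elements $p_{-h}$ with $h\in H^-$ and $p_h$ with $h\in H^+$ form a spanning subsequence, which is not $\Delta$-homogeneous. So some $\delta\in\Delta$ distinguishes two of its index tuples that have the same order type and the same signs. After identifying variables, we may assume that neither tuple has repeated entries. The order types of their absolute values then differ only in how the negative entries are interleaved with the positive ones.

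Every interleaving can be realized in $H\cup-H$. Any two interleavings are connected by steps that exchange a negative entry with an adjacent positive one, and one of these steps changes the truth value of $\delta$. Call the exchanged negative variable $x$, the positive one $y$, and the others $\vec z$. Choose values $\vec e$ for $\vec z$ according to this interleaving, leaving room for elements $h_1<h'_1<\dots<h_m<h'_m$ of $H$ at the place of $x$ and $y$. Put $a_s:=p_{-h_s}$ and $b_t:=p_{h'_t}$. Since $h_s<h'_t$ iff $s\leq t$, either $\delta$ or $\neg\delta$ serves as $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}, (a)$\Rightarrow$(b)]
Assuming that (b) fails, we construct a query that violates (a). Let $\tau:=\{\mathit{Left},\mathit{Plus},\mathit{Times},c,c'\}$. Call a $\ZZ$-embeddable database \emph{arithmetical} if
\begin{itemize}
\item its active domain has no end points, $\mathit{Left}$ is an initial segment of it, $c\in\mathit{Left}$, and $c'\notin\mathit{Left}$;
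\item when each of the two halves is numbered $0,1,2,\dots$ outward from the cut, $\mathit{Plus}$ is the union of the additions of the two halves, and $\mathit{Times}$ is the union of their multiplications.
\end{itemize}
Among $\ZZ$-embeddable databases this is a first-order property, because the recursion equations determine addition and multiplication on each half. Consider the property
\[
\mathit{Sym}:\quad\text{the database is arithmetical, and $c$ and $c'$ have the same number.}
\]
It is invariant under $<$-isomorphy.

\step{Claim 1: $\mathit{Sym}$ is expressed by a query on all $\ZZ$-embeddable databases.}
Call finite sets $S,T$ \emph{matched} if there are $\eta\in\Lambda$ and $\vec e$ such that
\begin{itemize}
\item the sets $\{y\in T:\eta(x,y;\vec e)\}$, for $x\in S$, are nonempty, pairwise distinct, and linearly ordered by inclusion, and
\item the same holds for the sets $\{x\in S:\eta(x,y;\vec e)\}$, for $y\in T$.
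\end{itemize}
This is a first-order condition on $S$ and $T$. Its two parts imply $|S|\leq|T|$ and $|T|\leq|S|$, respectively.

In an arithmetical database, each finite subset of a half is coded by an element of that half via binary expansion. Membership in a coded set and the cardinality of a coded set are definable from $\mathit{Plus}$ and $\mathit{Times}$, as are all computable relations. So a query can say: the database is arithmetical, and there are matched finite subsets $S$ of the left half and $T$ of the right half whose cardinalities are the numbers of $c$ and of $c'$. This implies $\mathit{Sym}$. The converse follows from Lemma~\ref{lem:half}, applied to the active domain, indexed so that $\mathit{Left}$ is its negative half.

\step{Claim 2: $\mathit{Sym}$ is not expressed by any $\FO(<,\tau)$-sentence.}
Fix a spanning sequence. Let $\A_{m,m'}$ be the arithmetical database on it with $\mathit{Left}=\Neg$ in which $c$ and $c'$ have the numbers $m$ and $m'$. Then $\act(\A_{m,m'})$ is the ordered sum of a left part that depends only on $m$ and a right part that depends only on $m'$. For every $r$ there are $m\neq m'$ with $\approx_r$-equivalent right parts. By (EF2), $\act(\A_{m,m})\approx_r\act(\A_{m,m'})$, although only the first database satisfies $\mathit{Sym}$.
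\end{proof}

The proof of Claim~2 also works when the quantifiers range over all of $\UU$: split $\UU$ just below $p_0$.

\subsection{Questions of Schweikardt on Particular Structures}

\begin{corollary}\label{cor:examples}\mbox{}
\begin{enumerate}[(a)]
\item No expansion of $\struc{\ZZ,<,+}$, $\struc{\QQ,<,+}$ or $\struc{\RR,<,+}$ has the collapse on $\ZZ$-embeddable databases.
\item Let $\M$ be NIP. Suppose that $\UU$ is the ordered sum of two nonempty parts, and that no tuple of a relation in $\Bip$ meets both parts. Then $\M$ has the collapse on $\ZZ$-embeddable databases.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) In a spanning sequence we have $p_{-1}+p_i>0$ and $p_{-i}+p_0<0$ for large $i$. So no such sequence is homogeneous for $x+y>0$, and the previous subsection applies.

(b) We may assume that there is a spanning sequence, and that its two halves lie in the two parts. Let $k$ bound the quantifier depth of the formulas in $\Delta$. By (EF2), their truth values on a tuple depend only on the $\approx_k$-classes of the two parts, with the respective entries marked. Applying Ramsey's theorem to each half separately gives a $\Delta$-homogeneous spanning sequence.
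\end{proof}

Part (a) gives negative answers to the questions in \cite[Section~9]{Sch} about arbitrary databases over $\struc{\ZZ,<,+}$ and about $\ZZ$-embeddable databases over $\struc{\RR,<,+,\Mon_Q,\Groups}$. Part (b) includes the collapse for $\struc{\UU,<,\Mon}$ proved there. It was also asked whether that collapse extends to arbitrary databases. The coding used above shows that it does not.

\begin{proposition}\label{prop:mon}
$\struc{\QQ,<,\Mon}$ does not have the collapse on the class of all databases.
\end{proposition}

\begin{proof}
Fix a bijection $\nu:\NN\to\QQ$, and let $\mathit{Plus}$ and $\mathit{Times}$ be the images of addition and multiplication under $\nu$. Only countably many sets are definable in $\struc{\QQ,<,\mathit{Plus},\mathit{Times}}$, so we can choose $X\subseteq\NN$ such that $\nu(X)$ is not. Let $\A_m$ consist of $\mathit{Plus}$, $\mathit{Times}$, and the constant $c:=\nu(m)$.

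Use the subsets $\NN$ and $X$ of $\QQ$ as built-in predicates. Let $\varphi$ say that, for some $x\in X$, the set $\{y\in\NN:y<x\}$ has a code in the arithmetic of the database, and that in this arithmetic its cardinality is $c$. Then $\varphi$ holds on $\A_m$ iff $m\in X$.

Consider a $<$-isomorphic copy of $\A_m$. The closure of its active domain is a closed subset of $\RR$ that is densely ordered and has no end points, so it is $\RR$. Since membership in $\QQ$ is respected, the active domain is $\QQ$. The copy therefore arises like $\A_m$ from another bijection, and $\varphi$ has the same truth value on it. So $\varphi$ is $<$-generic on every $\A_m$. An equivalent $\FO(<,\tau)$-sentence would define $\nu(X)$.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The theorem of Baldwin and Benedikt extends from finite to $\NN$-embeddable databases, with no additional hypothesis on the context structure (Theorem~\ref{thm:N}). It extends to $\ZZ$-embeddable databases exactly under the condition of Theorem~\ref{thm:Z}, which excludes addition (Corollary~\ref{cor:examples}). For arbitrary databases it fails even with monadic predicates (Proposition~\ref{prop:mon}).

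\subsubsection*{Open questions}

Our proofs do not provide an algorithm that computes $\psi$ from $\varphi$, because the external predicates depend on the chosen sequence. For which NIP structures with a decidable theory does such an algorithm exist?

The counterexample over $\struc{\ZZ,<,+}$ stores arithmetic in ternary relations. Does the collapse on $\ZZ$-embeddable databases hold over every NIP structure if all database relations are unary?

\end{document}
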